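# Approximating the Total Variation Distance of Hidden Markov Models: Lower Bounds Beyond #P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximating the total variation distance of two hidden Markov models (labelled Markov chains) is known to be #P-hard and in PSPACE. We show that the problem can simulate space-bounded computation, even if one only has to tell distance almost 0 from distance almost 1. We obtain three results. (1) Quantified Boolean formulas with $n$ variables reduce to this problem in time $2^{O(\sqrt{n\log n})}$, up to a polynomial factor. So the #P lower bound is not tight, unless such formulas can be evaluated in subexponential time with a #P oracle. (2) Unconditionally, no deterministic algorithm solves the problem in polynomial time and subpolynomial space. (3) For deterministic chains the #P bound is tight. PSPACE-hardness under polynomial-time reductions remains open.

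## 1 Introduction

A *labelled Markov chain (LMC)*, or *hidden Markov model*, is a finite-state machine that generates a random word. In each step it either stops, or prints a letter and moves to a random state. An observer sees the letters but not the states. The *total variation distance* $d$ of two LMCs measures how well the observer can tell, from one word, which of the two produced it.

For example, let $\mathcal M_x$ be the one-state LMC that stops with probability $1/T$ and otherwise prints $a$ with probability $x$ and $b$ with probability $1-x$. If $\delta$ is small and $1/\delta\ll T\ll 1/\delta^2$, then
$$d(\mathcal M_0,\mathcal M_\delta)\approx 1\qquad\text{and}\qquad d(\mathcal M_{1/2},\mathcal M_{1/2+\delta})\approx 0 .$$
A small perturbation is conspicuous when it makes an impossible event possible. It is invisible when the event was common anyway. Our constructions are built on this difference.

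The distance bounds the error made when one model replaces another, for all properties of words at once. Lyngsø and Pedersen [11] proved that computing it is NP-hard. Cortes, Mohri and Rastogi [4] extended this to approximation within an error given in binary, and Chen and Kiefer [3] studied infinite words. Kiefer [10] proved that comparing the distance with a threshold is undecidable, and that approximation is #P-hard and in PSPACE.

Much has since been learned about words of polynomial length. Exact computation is #P-hard already for product distributions [2]. On the other hand, there are polynomial-time relative approximation schemes for product distributions [6], for Markov chains [7], and for structured probabilistic circuits, which include fixed-length hidden Markov models [1]. An LMC with cycles can produce exponentially long words, and these algorithms do not cover it. All lower bounds for approximation mentioned above use acyclic LMCs and exponentially small errors. They leave open whether the general problem is harder than counting.

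We give evidence that it is. Our main theorem encodes $F^h$ steps of a computation on $L$ bits into an LMC of size polynomial in $F$, $L^h$ and the description of one step. The distance is almost 1 if the computation accepts and almost 0 otherwise. This gives a subexponential-time reduction from quantified Boolean formulas (QBF) and a fixed-parameter reduction from first-order model checking. It also gives unconditional time–space lower bounds. No such bounds are known for #P-complete problems, which have not even been shown to need more than logarithmic space. For deterministic LMCs, a case raised in [10], we show that a #P oracle suffices.

We do not prove PSPACE-hardness under polynomial-time reductions. Section 5 explains where the construction stops.

The recursion in our reduction is that of Savitch [15] and Nepomnjaščiĭ [13]. Checking a long word at one secret position goes back to Meyer and Stockmeyer [12]. Amplification by repetition is familiar from Freivalds [8] and from Sahai and Vadhan [14]. The new ingredient is Lemma 8, which lets an LMC wait for a rare event that only the observer can recognize, and record what the event says. Darwin and Kiefer [5] proved PSPACE-hardness for questions about likelihood exponents of infinite runs. Their reduction waits for a word that may take doubly exponential time to appear, which is too long to affect the distance studied here.

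## 2 Preliminaries

We write $y_+=\max(y,0)$, and $[\cdot]$ for the indicator of a condition. The logarithm $\log$ is binary.

**Definition 1.** An LMC is a tuple $(Q,\Sigma,M,\eta)$ with finite sets $Q$ of states and $\Sigma$ of letters, matrices $M(a)\in[0,1]^{Q\times Q}$ for $a\in\Sigma$, and stopping probabilities $\eta\in[0,1]^Q$. Each state $q$ satisfies $\eta(q)+\sum_{a,q'}M(a)(q,q')=1$ and has a path to a state with positive stopping probability.

An initial distribution $\pi$ gives the word $a_1\cdots a_m$ the probability $\pi M(a_1)\cdots M(a_m)\eta^\top$. We denote this distribution on $\Sigma^*$ by $\pi$ as well. Input probabilities are rationals in binary.

For distributions $\mu,\nu$ on a countable set, put
$$d(\mu,\nu)=\max_W(\mu(W)-\nu(W))=\tfrac12\sum_w|\mu(w)-\nu(w)|,\qquad \mathrm{KL}(\mu\|\nu)=\sum_w\mu(w)\ln\frac{\mu(w)}{\nu(w)}.$$
We use two standard inequalities, see [17, Section 2.4].

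**Proposition 2.** We have $2d(\mu,\nu)^2\le \mathrm{KL}(\mu\|\nu)\le\sum_w(\mu(w)-\nu(w))^2/\nu(w)$.

We describe LMCs as randomized procedures with finite memory. Each random choice is one transition. A *secret* choice prints a fixed filler letter, whatever its outcome.

## 3 The Gap-Distance Problem

In the *gap-distance problem* we are given an LMC and two initial states, with word distributions $\pi_1,\pi_2$. We are promised that $d(\pi_1,\pi_2)\ge 3/4$ or $d(\pi_1,\pi_2)\le1/4$, and must decide which holds. The problem is in PSPACE by [10].

A bit string *matches* a pattern over $\{0,1,*\}$ if it agrees with the pattern at every position that is not $*$. This section proves:

**Theorem 3.** *Suppose we are given*

- *a circuit with $g$ gates of fan-in at most two that computes $f:\{0,1\}^L\to\{0,1\}^L$, where $g\ge L\ge2$;*
- *a pattern $z\in\{0,1,*\}^{2L}$;*
- *a power of two $F$ with $2\le F\le 2^L$, and integers $h\ge0$ and $k\ge1$.*

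*Put $t=F^h$ and $N=gFkL^h$. In time $N^{O(1)}$ and work space $O(\log N)$ one can compute an LMC and two initial states such that:*

*(a) if $(u,f^t(u))$ matches $z$ for some $u$, then $d(\pi_1,\pi_2)\ge1-2^{-k}$;*

*(b) otherwise $d(\pi_1,\pi_2)\le2^{-k}$.*

*The LMC has two letters, and all its probabilities lie in $\{0,\frac12,1\}$.*

We first pad the circuit, changing $L$ and $g$ by constant factors. Afterwards $L$ and $g$ are powers of two and $g\ge4L$. Besides its $L$ inputs the circuit has exactly $g$ gates, the last $L$ of which are its outputs. Put
$$\ell=2L,\qquad \alpha=1/g,\qquad\text{so that } \alpha\le 1/(2\ell).$$

### 3.1 Testers

A tester prints a random claim and secretly raises an alarm if a spot check fails. The observer can be sure of the claim if the printed word could not have occurred together with an alarm.

Formally, a *tester* is an LMC with an initial state and two states *ok* and *alarm*. It stops with probability 1 in these two states and never stops elsewhere. Every word $w$ that it prints ends with letters $(1,x_1)\cdots(\ell,x_\ell)$, and letters of this kind occur nowhere else in $w$. The string $\lambda(w)=x\in\{0,1\}^\ell$ is the *claim* of $w$. We also write claims as pairs $(u,v)$ of $L$-bit strings.

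Let $P(w)$ be the probability of printing $w$. Let $E(w)$ be the probability of printing $w$ and stopping in *alarm*. Define
$$K(w)=\big(P(w)-E(w)/\alpha\big)_+,\qquad
\mathrm{lo}(x)=\sum_{\lambda(w)=x,\ E(w)=0}P(w),\qquad
\mathrm{hi}(x)=\sum_{\lambda(w)=x}K(w).$$
Thus $\mathrm{lo}(x)\le\mathrm{hi}(x)$. The first quantity counts words that rule out an alarm. The second also gives weight to words that make an alarm less likely than $\alpha$.

**Definition 4.** A tester *certifies* $\varphi:\{0,1\}^L\to\{0,1\}^L$ with *rate* $\gamma$ and *error* $e$ if, for all claims $(u,v)$,
$$(1-e)\,\gamma\,[v=\varphi(u)]\ \le\ \mathrm{lo}(u,v)\ \le\ \mathrm{hi}(u,v)\ \le\ \gamma\,\big([v=\varphi(u)]+e\big).$$
We call $(u,v)$ *true* if $v=\varphi(u)$.

**Lemma 5.** *There is a tester with $O(g^2)$ states that certifies $f$ with rate $2^{-g-L}$ and error $0$.*

*Proof.* The tester secretly picks one of the $g$ gates uniformly. It prints a uniform bit for each of the $g-L$ inner gates, and then a uniform claim $(u,v)$, read as the values of the inputs and outputs. It stores the at most three bits that concern the chosen gate. It raises the alarm if they violate that gate.

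Each of the possible words has probability $2^{-g-L}$. If a word violates some gate, then $E(w)\ge P(w)/g$, so $K(w)=0$. Otherwise $E(w)=0$. For each $u$ exactly one word violates no gate, and its claim is $(u,f(u))$. ∎

A procedure can *call* a tester while it holds a register with finitely many values. The states used during the call are pairs of a tester state and a register value. The caller can update its register as the claim is printed, and on return it knows whether the call ended in *alarm*. Every caller uses fresh letters, also for its own claim. So its output splits uniquely into the words of its calls and its own letters.

### 3.2 Chaining

The next lemma passes from $\varphi$ to $\varphi^F$, at a heavy cost in the rate.

**Lemma 6.** *Suppose a tester with $n$ states certifies $\varphi$ with rate $\gamma$ and error $e\le 1/(F2^L)$. Then there is a tester with $O(L(n+L))$ states that certifies $\varphi^F$ with rate $2^{-\ell}(\gamma/F)^F$ and error $2F2^Le$.*

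*Proof.* The new tester works as follows.

1. It secretly picks $i\in\{1,\dots,L\}$ uniformly.
2. It calls the given tester and then prints, bit by bit, a uniform *counter value* in $\{0,\dots,F-1\}$. It repeats this step until the counter value is $0$.
3. It prints a uniform claim $(u,v)$.

Let the calls print $w_1,\dots,w_m$, with claims $(u_j,v_j)$. Let the counter values be $b_1,\dots,b_m$, and put $b_0=0$. Consider the equations
$$u=u_1,\qquad v_j=u_{j+1}\ \ (j<m),\qquad v_m=v,\qquad b_j=(b_{j-1}+1)\bmod F\ \ (j\le m).\tag{1}$$
The new tester raises the alarm if some call did, or if the two sides of one of these equations differ in bit $i$. Here counter values are viewed as $L$-bit numbers.

Bit $i$ of $b+1$ is determined by bit $i$ of $b$ and by whether all lower bits of $b$ are 1. So the tester stores only $i$ and a constant number of bits during a call. Outside the calls it also stores a position. This gives the bound on the number of states.

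Primes will refer to the new tester. Its word $W$ has probability $P'(W)=2^{-\ell}\prod_j(P(w_j)/F)$. Given $W$, the index $i$ is uniform, and the calls raised their alarms independently with probabilities $r_j=E(w_j)/P(w_j)$.

If $W$ violates (1), then $E'(W)\ge P'(W)/L\ge\alpha P'(W)$, so $K'(W)=0$. If $W$ satisfies (1), then $m=F$, the counter values are determined, and $E'(W)/P'(W)=r$, where $r=1-\prod_j(1-r_j)$. We have
$$(1-r/\alpha)_+\ \le\ \prod_j(1-r_j/\alpha)_+ .\tag{2}$$
By induction it suffices to check (2) for two factors. If one $r_j$ is at least $\alpha$, the left side is zero. Otherwise (2) follows from
$$1-r/\alpha=(1-r_1/\alpha)(1-r_2/\alpha)-r_1r_2(\alpha^{-2}-\alpha^{-1}).$$
Moreover, $r=0$ if and only if all $r_j=0$.

View $\mathrm{lo}$ and $\mathrm{hi}$ as $2^L\times2^L$ matrices indexed by $u$ and $v$. Summing over $W$ gives, entrywise,
$$\mathrm{lo}'=2^{-\ell}F^{-F}\,\mathrm{lo}^F,\qquad \mathrm{hi}'\le2^{-\ell}F^{-F}\,\mathrm{hi}^F .$$
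Let $A$ be the 0/1 matrix of $\varphi$, and let $J$ be the all-ones matrix. Then $\mathrm{lo}\ge(1-e)\gamma A$ and $\mathrm{hi}\le\gamma(A+eJ)$. We have $(1-e)^F\ge1-Fe$. The matrix $(A+eJ)^F-A^F$ is nonnegative, and its row sums are $(1+2^Le)^F-1\le2F2^Le$. The lemma follows. ∎

### 3.3 Waiting

Applying Lemma 6 repeatedly would make the rate doubly exponentially small. We restore the rate by calling a tester many times and waiting for a certified claim. The difficulty is that the LMC cannot tell when this happens. The calls with false claims are far more numerous, and they must not disturb what the observer learns.

Fix a tester, a function $c:\{0,1\}^\ell\to\{0,1\}$, and parameters $\delta\le1/2$ and $T\ge1$. The *loop for $c$* runs in rounds. In each round it calls the tester, obtaining a word $w$, and then prints a *reply* from $\{0,1,\bot\}$. Each reply $b\in\{0,1\}$ has probability
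$$\tfrac14\,[\text{the call ended in alarm}]+\delta\,[b=c(\lambda(w))],$$
and $\bot$ has the remaining probability. After each round the loop exits with probability $1/T$, and prints a letter saying whether it does.

The first summand is noise. As in the introductory example, it hides the second summand unless the observer can almost rule out an alarm.

One round has the distribution $\rho_c$ given by
$$\rho_c(w,b)=\tfrac14E(w)+\delta P(w)[b=c(\lambda(w))],\qquad \rho_c(w,\bot)=(1-\delta)P(w)-\tfrac12E(w).$$
For a distribution $\sigma$ on rounds, define
$$\sigma^*(y_1\cdots y_m)=\tfrac1T\big(1-\tfrac1T\big)^{m-1}\sigma(y_1)\cdots\sigma(y_m)\qquad(m\ge1).$$
The output of the loop has distribution $\rho_c^*$. The number $m$ of rounds has mean $T$, and $\binom m2$ has mean $T(T-1)$. An event of probability $q$ per round occurs in no round with probability $(1-q)/(1+(T-1)q)$. Hence
$$\Pr(\text{the event occurs in some round})\ \ge\ \frac{Tq}{1+Tq}.\tag{3}$$

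Put $U=P-K=\min(P,E/\alpha)$. Define an idealized round $\sigma_c=\nu+\mu_c$ by
$$\begin{aligned}
\nu(w,b)&=\tfrac14E(w)+\tfrac12\delta U(w), & \nu(w,\bot)&=\rho_c(w,\bot),\\
\mu_c(w,b)&=\delta K(w)[b=c(\lambda(w))], & \mu_c(w,\bot)&=0,
\end{aligned}$$
for $b\in\{0,1\}$. Then $\sigma_c$ is a probability distribution, and $\nu$ does not depend on $c$. We call a round drawn from the part $\mu_c$ a *hit*.

**Lemma 7.** *We have $d(\rho_c^*,\sigma_c^*)\le\delta\sqrt{T/\alpha}$.*

*Proof.* The distributions $\rho_c$ and $\sigma_c$ agree at $(w,\bot)$. At $(w,0)$ and $(w,1)$ they differ by $\delta U(w)/2$, and there $\sigma_c\ge E(w)/4$. Since $U\le E/\alpha$, Proposition 2 gives
$$\mathrm{KL}(\rho_c\|\sigma_c)\ \le\sum_{w:\,U(w)>0}\frac{2\delta^2U(w)^2}{E(w)}\ \le\ \frac{2\delta^2}{\alpha}.$$
The number of rounds has the same distribution on both sides, so $\mathrm{KL}(\rho_c^*\|\sigma_c^*)=T\cdot\mathrm{KL}(\rho_c\|\sigma_c)$. Apply Proposition 2 again. ∎

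The following lemma is the central step. Its new rate does not depend on the old one.

**Lemma 8.** *Suppose a tester with $n$ states certifies $\varphi$ with rate $\gamma\le1$ and error $e\le1$. Let $0<p\le1/2$. Then there is a tester with $O(L(n+L))$ states that certifies $\varphi$ with rate $2^{-\ell-1}p$ and error $e+4^{\ell+2}p$.*

*Proof.* Put $\delta=\alpha^3p^3\gamma$ and $T=p/(\delta\gamma)$. Extend every claim $x$ by setting $x_i=0$ for $\ell<i\le2\ell$. The new tester works as follows.

1. It secretly picks $s=(i,a)\in\{1,\dots,2\ell\}\times\{0,1\}$ uniformly.
2. It runs the loop for the function $c_s(x)=x_i\oplus a$.
3. It prints a uniform claim $x$, and raises the alarm if $x_i\ne a$.

During a call it stores only $s$ and one bit, which gives the bound on the number of states. Write $\rho_s,\sigma_s,\mu_s$ for the objects belonging to $c_s$, and $\mathbb E_s$ for the average over $s$. If $Y$ is the output of the loop, then
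$$P'(Y,x)=2^{-\ell}\,\mathbb E_s\,\rho_s^*(Y),\qquad E'(Y,x)=2^{-\ell}\,\mathbb E_s\,[x_i\neq a]\,\rho_s^*(Y).$$

*Lower bound.* Let $x$ be true. Call a round $(w,b)$ *decisive* if $E(w)=0$, $\lambda(w)=x$ and $b=0$. Under $s$, a round is decisive with probability $\delta\,\mathrm{lo}(x)\,[x_i=a]$. So if $Y$ contains a decisive round, then $\rho_s^*(Y)=0$ whenever $x_i\ne a$, and hence $E'(Y,x)=0$. Half of all $s$ satisfy $x_i=a$, and $T\delta\,\mathrm{lo}(x)\ge(1-e)p$. By (3),
$$\mathrm{lo}'(x)\ \ge\ 2^{-\ell-1}\,\frac{(1-e)p}{1+p}\ \ge\ 2^{-\ell-1}p\,(1-e-p).$$

*Upper bound.* Let $x$ be any claim, and put $\omega_s=1-[x_i\ne a]/\alpha$. Then
$$2^\ell\,\mathrm{hi}'(x)=\sum_Y\big(\mathbb E_s\,\omega_s\,\rho_s^*(Y)\big)_+ .$$
We have $|\omega_s|\le1/\alpha$ and $\delta\sqrt{T/\alpha}=\alpha p^2$. By Lemma 7, replacing $\rho_s^*$ by $\sigma_s^*$ changes this sum by at most $2p^2$.

Now expand the product of the factors $\nu+\mu_s$ in $\sigma_s^*(Y)$, with one term for each set of rounds that are hits. The positive part of a sum is at most the sum of the positive parts. So we may bound three kinds of terms separately.

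- *No hit.* The term does not depend on $s$, and $\mathbb E_s\,\omega_s=1-1/(2\alpha)\le0$. These terms contribute nothing.

- *One hit $(w,b)$.* Only the factor $\mu_s(w,b)$ depends on $s$. Let $\Delta$ be the number of $i\le2\ell$ with $x_i\ne\lambda(w)_i\oplus b$. Then
$$\mathbb E_s\,\omega_s\,\mu_s(w,b)=\frac{\delta K(w)}2\Big(1-\frac{\Delta}{2\ell\alpha}\Big).$$
Since $2\ell\alpha\le1$, this is positive only if $\Delta=0$. In that case the positions $i>\ell$ force $b=0$, and then $\lambda(w)=x$. The total mass of $\nu$ is at most 1. Summing over the position of the hit and over the other rounds, these terms contribute at most $T\delta\,\mathrm{hi}(x)/2=p\,\mathrm{hi}(x)/(2\gamma)$.

- *Two or more hits.* As $\omega_s\le1$, these terms contribute at most the probability of two or more hits. A round is a hit with probability $\delta\sum_{x'}\mathrm{hi}(x')\le2^{\ell+1}\delta\gamma$. So the contribution is at most $T^2(2^{\ell+1}\delta\gamma)^2=4^{\ell+1}p^2$.

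Altogether,
$$\frac{\mathrm{hi}'(x)}{2^{-\ell-1}p}\ \le\ \frac{\mathrm{hi}(x)}\gamma+(4+2\cdot4^{\ell+1})\,p\ \le\ \frac{\mathrm{hi}(x)}\gamma+4^{\ell+2}p. \qquad ∎$$

### 3.4 Proof of Theorem 3

Put
$$\bar e=2^{-2k-\ell-2},\qquad p=2^{-(6L+6)h}\,\bar e .$$
Let $\mathcal T_0$ be the tester from Lemma 5. For $j=1,\dots,h$, obtain $\mathcal T_j$ from $\mathcal T_{j-1}$ by applying first Lemma 8 and then Lemma 6.

The error bounds given by the lemmas satisfy $e_0=0$ and
$$e_j=2F2^L\big(e_{j-1}+4^{\ell+2}p\big)\ \le\ 2^{6L+5}(e_{j-1}+p).$$
By induction, $e_j\le2^{(6L+6)j}p\le\bar e$. In particular the hypotheses of both lemmas hold at every step. So $\mathcal T_j$ certifies $f^{F^j}$ with error at most $\bar e$. For every $j\ge1$ its rate is the same number,
$$2^{-\ell}\big(2^{-\ell-1}p/F\big)^F.\tag{4}$$

Let $\gamma$ be the rate of $\mathcal T_h$, and put
$$\delta=2^{-3k-5}\alpha\gamma,\qquad T=2^{k+1}/(\delta\gamma).$$
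The final LMC is the disjoint union of two loops around $\mathcal T_h$ with these parameters. The first is the loop for the constant function $c_1=0$. The second is the loop for $c_2(x)=[x\text{ matches }z]$, which needs a one-bit register. Thus $\pi_1=\rho_{c_1}^*$ and $\pi_2=\rho_{c_2}^*$.

*(a)* Suppose a true claim $x$ matches $z$. Consider rounds $(w,1)$ with $E(w)=0$ and $\lambda(w)=x$. They have probability 0 under $\rho_{c_1}$. Under $\rho_{c_2}$ they have probability $\delta\,\mathrm{lo}(x)\ge\delta\gamma/2=2^k/T$. By (3),
$$d(\pi_1,\pi_2)\ \ge\ \frac{2^k}{1+2^k}\ \ge\ 1-2^{-k}.$$

*(b)* Suppose no true claim matches $z$. Then
$$d(\sigma_{c_1},\sigma_{c_2})=\delta\sum_{x\text{ matches }z}\mathrm{hi}(x)\ \le\ 2^\ell\bar e\,\delta\gamma .$$
Coupling round by round gives $d(\sigma_{c_1}^*,\sigma_{c_2}^*)\le2^\ell\bar e\,T\delta\gamma=2^{-k-1}$. Also $\delta\sqrt{T/\alpha}=2^{-k-2}$. Lemma 7 and the triangle inequality yield $d(\pi_1,\pi_2)\le2^{-k}$.

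The LMC has $g^2L^{O(h)}$ states. All rates, and all parameters $\delta$ and $T$, are powers of two. By (4), their exponents have absolute value $O(g+F(Lh+k))$. So all transition probabilities are dyadic rationals with $N^{O(1)}$ bits. Appendix A converts the LMC to two letters and fair coin flips, and verifies the space bound. ∎

## 4 Approximation

Any approximation of the distance within an error below $1/4$ solves the gap-distance problem. By choosing a larger constant $k$ in Theorem 3, the lower bounds below extend to every fixed error below $1/2$. They also hold for infinite-word LMCs, as a stopped LMC can print an end marker forever.

### 4.1 Hardness

For $h=0$, Theorem 3 is a reduction from circuit satisfiability. Larger $h$ allows us to simulate long computations in small space.

**Lemma 9.** *Fix a deterministic Turing machine. Given an input of length $n$ and a bound $s\ge\log n$, one can compute an instance of the gap-distance problem that has large distance if and only if the machine accepts within work space $s$. This takes time $n^{O(1)}2^{O(\sqrt{s\log s})}$, and work space logarithmic in that bound.*

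*Proof.* Encode configurations by $L=O(s)$ bits. Make the accepting configuration unique and make halting configurations fixed points. The successor function $f$ has a circuit of size $(ns)^{O(1)}$, with the input built in. Let $z$ be the pair of the initial and the accepting configuration. Apply Theorem 3 with
$$k=2,\qquad h=\big\lceil\sqrt{L/\log L}\,\big\rceil,\qquad F=2^{\lceil L/h\rceil}.$$
Then $F^h\ge2^L$, and both $F$ and $L^h$ are $2^{O(\sqrt{L\log L})}$. ∎

**Theorem 10.** *The following problems have many-one reductions to the gap-distance problem:*

1. *every problem in $\mathrm{DSPACE}(\log^2n/\log\log n)$, in logarithmic space;*
2. *evaluating a QBF of length $m$ with $n$ variables, in time $m^{O(1)}2^{O(\sqrt{n\log n})}$;*
3. *checking a first-order sentence of length $r$ on a finite structure, in time $2^{O(r\log r)}n^{O(1)}$, where $n$ is the input length.*

*Proof.* We apply Lemma 9 three times.

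1. Here $\sqrt{s\log s}=O(\log n)$.
2. The formula can be evaluated in space $s=O(n+\log m)$. Then $\sqrt{s\log s}=O(\sqrt{n\log n}+\log m)$.
3. The sentence can be checked in space $s=O(r\log n)$. Then $\sqrt{s\log s}\le\log n+(s\log s)/\log n=O(\log n+r\log r)$. ∎

If the #P lower bound of [10] were tight, the gap-distance problem could be solved in polynomial time with a #P oracle. Theorem 10 shows what this would entail.

**Corollary 11.** *Suppose the gap-distance problem can be solved in polynomial time with a #P oracle. Then:*

1. *$\mathrm{DSPACE}(\log^2n/\log\log n)\subseteq\mathrm P^{\#\mathrm P}$;*
2. *QBF can be evaluated in time $m^{O(1)}2^{O(\sqrt{n\log n})}$ with a #P oracle;*
3. *first-order model checking is fixed-parameter tractable with a #P oracle.*

To our knowledge none of these statements is known. By Toda's theorem [16], all three would also follow from an algorithm in the polynomial hierarchy. The apparent absence of subexponential reductions from quantified formulas to SAT is used as evidence in a similar way by de Haan and Szeider [9].

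### 4.2 Unconditional Lower Bounds

The reduction is efficient enough to be combined with diagonalization.

**Theorem 12.** *Let $N$ denote the length of an instance of the gap-distance problem.*

1. *No deterministic algorithm solves the problem in space $o(\log^2N/\log\log N)$.*
2. *There is a constant $c>0$ such that, for every integer $a\ge1$, no deterministic algorithm solves it in time $O(N^a)$ and space $O(N^{c/a})$.*

*Proof.* Item 1 follows from Theorem 10(1) and the space hierarchy theorem.

For item 2, let $h\ge3$. There is a language $D_h$ that is decidable in time $O(n^{h^2-1})$ and space $O(n)$, but not in time $O(n^{h^2-4})$ and space $O(\sqrt n)$. This is the usual diagonal language. Its machine reads the input as a padded program and simulates that program on the same input, for at most $n^{h^2-3}$ steps and within $n$ cells. It spends $O(n^2)$ time per step and gives the opposite answer.

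Apply Theorem 3 to the successor function of this machine, with $L=O(n)$, $g=O(n^2)$, $k=2$ and $F=2^{\lceil h\log n\rceil}$. Then $F^h\ge n^{h^2}$. For large $n$ this reduces $D_h$ to the gap-distance problem in space $O(\log n)$, with running time and output length at most $n^{Ch}$. Here $C\ge1$ is an integer that does not depend on $h$.

Put $c=1/(8C^2)$ and $h=4Ca$, and suppose there is an algorithm as in item 2. Run it on the output of the reduction, recomputing each symbol of that output when it is needed. This decides $D_h$ in time
$$O(n^{Cha}\cdot n^{Ch})\le O(n^{h^2/2})\le O(n^{h^2-4})$$
and space $O(n^{Chc/a})=O(\sqrt n)$. This is a contradiction. ∎

In particular, a $\mathrm P^{\#\mathrm P}$ upper bound would separate PP from logarithmic space, which is a long-standing open problem. Indeed, if the two classes were equal, then $\mathrm P^{\#\mathrm P}=\mathrm P^{\mathrm{PP}}$ would equal logarithmic space too.

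### 4.3 Deterministic LMCs

An LMC is *deterministic* if a state and a letter determine the next state. Such an LMC cannot keep secrets, and counting then suffices.

**Theorem 13.** *Given a deterministic LMC, two initial states and $\varepsilon>0$ in binary, one can approximate the distance within $\varepsilon$ in polynomial time with a #P oracle. The problem is #P-hard.*

Hardness is immediate from [2]. Product distributions are generated by acyclic deterministic LMCs, and their distance is a multiple of a known rational of polynomial bit size. The upper bound combines a product automaton, as in [4], with a Fourier identity of the kind used for privacy accounting [18].

*Proof of the upper bound.* The Cauchy density $\psi(y)=2/(\pi(1+4y^2))$ has Fourier transform $e^{-|x|/2}$. Hence, for $a,b\ge0$,
$$\min(a,b)=\int_{\mathbb R} a^{1/2+\mathrm iy}\,b^{1/2-\mathrm iy}\,\psi(y)\,dy,$$
where powers of $0$ are $0$. Also $1-d(\pi_1,\pi_2)=\sum_w\min(\pi_1(w),\pi_2(w))$.

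By [10, Section 4.3], one can compute in polynomial time a number $n$, in binary, such that words longer than $n$ have probability at most $\varepsilon/4$ under both $\pi_1$ and $\pi_2$. So it suffices to approximate $\int \operatorname{Re}H(y)\,\psi(y)\,dy$ within $\varepsilon/2$, where
$$H(y)=\sum_{|w|\le n}\pi_1(w)^{1/2+\mathrm iy}\,\pi_2(w)^{1/2-\mathrm iy}.$$
By Cauchy–Schwarz, $|H(y)|\le1$. Let $p_{\min}$ be the least positive probability in the LMC. Termwise differentiation gives $|H'(y)|\le(n+1)\ln(1/p_{\min})$.

Define a matrix $A$ and a column vector $\beta$, indexed by pairs of states, by
$$A\big((q,r),(q',r')\big)=\sum_aM(a)(q,q')^{1/2+\mathrm iy}M(a)(r,r')^{1/2-\mathrm iy},\qquad
\beta(q,r)=\eta(q)^{1/2+\mathrm iy}\eta(r)^{1/2-\mathrm iy}.$$
A word has at most one path from each initial state. Therefore $H(y)$ is the entry of $\sum_{j\le n}A^j\beta$ at the pair of initial states. By Cauchy–Schwarz, the absolute row sums of $A$ are at most 1. So repeated doubling, with polynomially many bits of precision, evaluates $H(y)$ to any exponentially small error in polynomial time.

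Restrict the integral to $|y|\le4/\varepsilon$, which loses less than $\varepsilon/4$. By the bound on $H'$, a Riemann sum with exponentially many nodes approximates the rest within $\varepsilon/8$. Each summand can be computed in polynomial time, to a precision that keeps the total rounding error below $\varepsilon/8$. A #P oracle adds up the positive and the negative summands. ∎

## 5 Open Problems

It remains open whether approximating the distance is PSPACE-hard under polynomial-time reductions. Our construction meets two limits. First, each level keeps a secret index during its calls, so the number of states is multiplied at each level. A polynomial-size LMC therefore has room for only logarithmically many levels. Second, the rate (4) is exponentially small in $F$, while a polynomial-size LMC is unlikely to run for more than exponential time. So $F$ must be polynomial. Together these limits allow a quasi-polynomial number of simulated steps. They concern this construction only, but they raise the question whether approximation can be done in quasi-polynomial time with a #P oracle. By Theorem 10(2), such an algorithm would need to be slow enough to accommodate QBF, or else yield a new algorithm for it.

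Theorem 3 iterates a function. Can it be extended to relations, and hence to nondeterministic small-space computation? Lemmas 6 and 8 use that all true claims are certified at nearly the same rate, and this fails when the number of computation paths depends on the claim.

## A Missing Proofs

We complete the proof of Theorem 3.

### A.1 The Space Bound

A state of the LMC from Section 3.4 consists of a state of $\mathcal T_0$, if that tester is running, and at most $2h+1$ registers of $O(\log L)$ bits each. So a state has $O(\log N)$ bits.

Each transition is a single step of the innermost active procedure. It prints one letter, and may update the register of the caller, start a call, or return from one. Its probability is a sum of at most three signed powers of two. The exponents are given by the explicit formulas of Section 3 and are bounded by $N^{O(1)}$. Hence all transitions can be listed in space $O(\log N)$, and thus in time $N^{O(1)}$.

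Every state has a path to termination. Inductively every call can return, every loop can exit, and the counter value 0 can always be printed after the next call.

### A.2 Two Letters and Fair Coins

Let all probabilities be multiples of $2^{-B}$, where $B=N^{O(1)}$. Fix a binary code of fixed length for the letters and for an end marker. For each state, list its possible outcomes, namely its transitions and stopping. Partition $\{0,\dots,2^B-1\}$ into consecutive intervals, one per outcome, with sizes proportional to the probabilities.

We simulate one step by drawing a $B$-bit number with secret fair coin flips, most significant bit first, printing 0 at each flip. Besides the original state, it suffices to remember the number of bits drawn and one further item. If the outcome is already determined, that item is the outcome. Otherwise it is an interval whose least element begins with the bits drawn so far. This needs polynomially many states. After $B$ flips we print the code of the letter and continue in the target state, or we print the code of the end marker and stop.

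The new word is an injective function of the old word, and this function is the same for both initial states. So the distance is unchanged. The interval endpoints are iterated sums, which can be computed in logarithmic space. The resulting LMC has two letters and probabilities in $\{0,\frac12,1\}$. ∎
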